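# Subexponential Asymptotics of the Stationary Waiting Time in Multi-Server Queues with Weibull and Lognormal Service Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the tail of the stationary waiting time in the first-come-first-served queue with $c$ servers and semi-Markovian arrivals. The results hold for every $c$ and every stable load $\rho$, integer loads included, in two cases: (i) the service times are of Weibull type with any shape $\beta\in(0,1)$; and (ii) they are of lognormal type. In case (i), the number of long services behind a large delay is an integer next to $(c-\rho)/(1-\beta)$, capped at $c$, and a Cramér-type factor can appear when $\beta\ge1/2$. In case (ii), this number is $\lfloor c-\rho\rfloor+1$. All constants are explicit. As a consequence, we prove Whitt's conjecture in case (ii) and decide exactly when it holds for Weibull service times.

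## 1 Introduction

This paper concerns the stationary waiting time in the first-come-first-served SMAP/GI/$c$ queue with subexponential service times, where SMAP stands for semi-Markovian arrival process.

Customer $n\in\mathbb Z$ arrives at time $T_n$, with $T_0=0$, and has service time $\sigma_n$. Put $\tau_n=T_{n+1}-T_n$. The workloads of the $c$ servers found by customer $n$, in increasing order, form a vector $\mathbf W_n$. It obeys the Kiefer–Wolfowitz recursion [9]
$$\mathbf W_{n+1}=\mathcal R(\mathbf W_n+\sigma_n\mathbf e_1-\tau_n\mathbf e)^+, \tag{1.1}$$
where $\mathbf e_1=(1,0,\dots,0)$, $\mathbf e=(1,\dots,1)$, and $\mathcal R$ sorts the coordinates. The waiting time $W_n$ is the first coordinate of $\mathbf W_n$. The following assumption is always in force.

**Assumption 1.** (a) The $\tau_n$ are the holding times of a stationary Markov renewal process with a finite irreducible set of phases. They satisfy $\mathsf E\tau_0=1$ and $\mathsf Ee^{t\tau_0}<\infty$ for some $t>0$. (b) The $\sigma_n$ are i.i.d., independent of the arrivals, with distribution $B$ and mean $\rho\in(0,c)$.

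The condition $\mathsf E\tau_0=1$ only fixes the unit of time. Part (a) covers light-tailed renewal processes and Markovian arrival processes, also with bounded batches. We take the stationary solution of (1.1) obtained by starting empty in the remote past; it is finite [9, 11]. Let $\overline B=1-B$ and $\overline B_{\rm e}(x)=\rho^{-1}\int_x^\infty\overline B(y)\,dy$.

For integer-valued data, (1.1) defines a Markov chain of GI/G/1 type. Its level is $W_n$, and its phase consists of the arrival phase and the gaps between the workloads. Kimura, Masuyama and Takahashi [10] and Masuyama [12] give subexponential asymptotics for such chains with finitely many phases, extending [2]. In their setting one large increment produces a large level, as in the classical single-server formula $\mathsf P(W_0>x)\sim\rho(1-\rho)^{-1}\overline B_{\rm e}(x)$ [14]. For $c\ge2$ there are infinitely many phases, and that theory does not apply.

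We recall what is known for several servers. For Poisson arrivals and non-integer $\rho$, Whitt [15] conjectured that
$$\mathsf P(W_0>x)\sim A\,\overline B_{\rm e}(\eta x)^{c-\lfloor\rho\rfloor}\quad\text{for some constants }A,\eta>0. \tag{1.2}$$
Foss and Korshunov [7] treat $c=2$. They obtain exact asymptotics for subexponential $B_{\rm e}$ when $\rho<1$, and for intermediate regularly varying tails when $1<\rho<2$. For general $c$ they give bounds [8], which match up to a constant factor for intermediate regularly varying tails and non-integer $\rho$. Blanchet and Murthy [4] find the order of the tail for $c=2$, $\rho=1$ and regular variation. See also the problem list [5].

For Weibull service times, Bazhba, Blanchet, Rhee and Zwart [3] obtain logarithmic asymptotics of the transient queue length. They identify a trade-off between the number of long services and their size. To our knowledge, exact stationary asymptotics for Weibull or lognormal service times were available only for $c=1$, and for $c=2$ with $\rho<1$.

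We obtain them for all $c$ and all $\rho<c$. Define
$$\mathbb J=\{j\in\mathbb N:\ c-\rho<j\le c\},\qquad \mu_j=j-(c-\rho),\qquad \eta_j=\rho/\mu_j .$$
In the fluid picture, blocking $j\in\mathbb J$ servers for a time $\eta_jx$ produces a delay $x$. Suppose that $\overline B\sim e^{-Q}$ is of Weibull type with shape $\beta$, and put $q=Q'$. Theorem 3.3.1 states that
$$\mathsf P(W_0>x)\sim\sum_{j\in\mathbb J^*}K_j\,q(\eta_jx)^{-j}e^{-I_j(x)} .$$
Here $\mathbb J^*$ is the set of minimizers of $j\eta_j^\beta$, the constants $K_j$ are explicit, and $I_j(x)$ equals $jQ(\eta_jx)$ plus a Cramér-type correction. For lognormal-type tails, Theorem 4.2.1 states that
$$\mathsf P(W_0>x)\sim\frac1{j!}\Big(\frac{j\rho}{c-\rho}\Big)^j\,\overline B_{\rm e}(\eta_jx)^j,\qquad j=\lfloor c-\rho\rfloor+1 .$$

The minimization of $j\eta_j^\beta$ is the stationary counterpart of the variational problem in [3], and we claim no novelty for that trade-off. Cramér-type corrections for Weibull tails are known for sums [13] and for single-server queue lengths [1, 6].

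Section 2 collects basic results on the queue. Sections 3 and 4 treat the Weibull and lognormal cases. Section 5 discusses the assumptions, the conjecture (1.2) and the queue length. The appendices contain tail estimates, the longer proofs and examples.

## 2 The SMAP/GI/$c$ Queue and Its Fluid Approximation

Limits are taken as $x\to\infty$ unless stated otherwise. The letters $C$ and $a$ denote large and small positive constants, which do not depend on $x$ and may change from line to line. Intervals of customers are integer intervals. We write $\sigma$ for a generic service time and $|\mathbf W_n|$ for the sum of the coordinates of $\mathbf W_n$.

### 2.1 Input processes

**Assumption 2.** We have $\overline B(x)\sim e^{-Q(x)}$, where $Q\ge0$ is increasing, and twice continuously differentiable for large $x$. The function $q=Q'$ satisfies $q'(x)=O(q(x)/x)$, and one of the following holds:

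- (I) $q$ is regularly varying with index $\beta-1$, where $0<\beta<1$;
- (II) $xq(x)\sim b(\log x)^{\gamma-1}$, where $b>0$ and $\gamma>1$.

Weibull laws with shape less than one satisfy (I). Lognormal laws satisfy (II) with $\gamma=2$. The consequences of Assumption 2 that we use are listed in Appendix A.

For real $t$ near zero, consider the matrix with entries $\mathsf E[e^{t\tau_0};\text{ next phase }k\mid\text{phase }i]$. Let $e^{\kappa(t)}$ be its Perron–Frobenius eigenvalue and $\mathbf v(t)$ a right eigenvector. The function $\kappa$ is analytic and convex, with $\kappa(0)=0$ and $\kappa'(0)=1$. We normalize $\mathbf v(t)$ to tend to the vector of ones as $t\to0$. For every initial phase and small $|t|$,
$$\mathsf Ee^{tT_m}\le2e^{m\kappa(t)}. \tag{2.1}$$

For a level $h\ge1$ put $\check\sigma_i=\sigma_i1(\sigma_i\le h)$. By (2.1) and Bernstein's inequality, for every initial phase,
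$$\mathsf P(|T_m-m|>u)+\mathsf P\Big(\Big|\sum_{i=0}^{m-1}(\check\sigma_i-\mathsf E\check\sigma_i)\Big|>u\Big)\le Ce^{-a\min(u^2/m,\,u/h)}. \tag{2.2}$$
When $h$ exceeds a positive power of $x$, the difference $\rho-\mathsf E\check\sigma_i$ decays faster than every power of $x$.

**Definition 2.1.1.** Fix $1\le h\le H$ and a finite set $D$ of customers. An interval of customers is *regular* if, for all $k<m$ in it,
$$|T_m-T_k-(m-k)|\le H,\qquad \Big|\sum_{k\le i<m,\ i\notin D}\check\sigma_i-\rho(m-k)\Big|\le H .$$

### 2.2 The last customer who does not wait

Let $\nu=\min\{n\ge0:W_{-n}=0\}$. For $N\in\mathbb N$, let $\Omega_N$ be the event that $\nu\le N$ and that all customers before $-2N$ have left by time $T_{-N}$.

**Lemma 2.2.1.** *Under Assumption 2, for all large $t$ and $N$,*
$$\mathsf P(|\mathbf W_0|>t)\le e^{-aQ(t)},\qquad \mathsf P(\Omega_N^c)\le e^{-aQ(N)} .$$

*Proof.* See Appendix B.1. ∎

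Suppose that $W_0>x$, and put $z=x-T_{-\nu}$. During $[T_{-\nu},x]$ all servers work on customers with negative indices. Let $\alpha_i$ be the amount of service that customer $i$ receives in this period. Then $\sum_{i<0}\alpha_i=cz$ and $\alpha_i\le\min(\sigma_i,z)$.

Every customer $i<-\nu$ has started service by time $T_{-\nu}$, so at most $c$ of them have $\alpha_i>0$. Put $D_y=\{i\in[-2N,-1]:\sigma_i>y\}$. On $\Omega_N\cap\{W_0>x\}$ we obtain
$$cz\le\sum_{i\in D_y}\alpha_i+\sum_{i=-\nu}^{-1}\sigma_i1(\sigma_i\le y)+cy . \tag{2.3}$$

### 2.3 The queue with $j$ long services

Fix $j\in\mathbb J$ and integers $0=n_1<\dots<n_j<n$. The customers in $D=\{n_1,\dots,n_j\}$ will be the long ones. For $1\le i<j$ put
$$g_i=n_{i+1}-n_i,\qquad r_i=\max\Big(1,\frac\rho{c-i}\Big),\qquad u_1=0,\qquad u_{i+1}=u_i+r_ig_i .$$
Further let
$$S=\sum_{n_j<i<n}\sigma_i,\qquad T=T_n-T_{n_j+1},\qquad Z=x+n_j+T,$$
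$$Y=S-(c-j)(Z-u_j),\qquad X=\sum_{i=1}^j(Z-u_i-\sigma_{n_i})^+ .$$

**Lemma 2.3.1.** *There is a constant $C_0=C_0(c,\rho)$ with the following property. Let $n_j<m\le n$. Suppose that $|\mathbf W_0|\le h$, that $[0,m]$ is regular, that $\sigma_i\le h$ for $i\in[0,n-1]\setminus D$, and that $\sigma_i\ge C_0(m+H)$ for $i\in D$. Then:*

*(i) customer $n_i$ starts service within $C_0H$ of time $u_i$.*

*If also $x\ge C_0(m+H)$, then:*

*(ii) $X\le Y-C_0H$ implies $W_n>x$;*

*(iii) if $W_n>x$ and $W_i>0$ for all $m<i\le n$, then $X\le Y+C_0H$.*

*Proof.* See Appendix B.2. ∎

We now define the constants of the main theorems. For $1\le i<j$, direct calculation gives
$$\lambda_{i,j}:=j-(j-i)r_i-\frac j{\mu_j}(c-j)(r_i-1)=\begin{cases}i,&i\le c-\rho,\\[4pt] \dfrac{\rho(c-\rho)(j-i)}{(c-i)\mu_j},&i>c-\rho.\end{cases} \tag{2.4}$$
In particular $\lambda_{i,j}>0$. Put
$$K_j=\frac{j^{\,j-1}}{(c-\rho)^j}\prod_{i=1}^{j-1}\frac1{\lambda_{i,j}} . \tag{2.5}$$

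We also need the function
$$G(y)=\int_{\mathbb R^j}1\Big(\sum_iw_i^+\le y\Big)e^{\sum_iw_i}\,dw .$$
It vanishes for $y<0$. On $[0,\infty)$ it is continuous and at most $e^y(1+y)^j$. Fubini's theorem gives $\int e^{-ty}G(y)\,dy=t^{-1}(t/(t-1))^j$ for $t>1$. Since $j/\mu_j>1$,
$$\frac1{\mu_j}\int_0^\infty e^{-jy/\mu_j}G(y)\,dy=\frac{j^{\,j-1}}{(c-\rho)^j}. \tag{2.6}$$

## 3 Case of Weibull-Type Service Times

In this section Assumption 2 (I) holds. Put
$$\Gamma=\min_{j\in\mathbb J}j\eta_j^\beta,\qquad \mathbb J^*=\{j\in\mathbb J:\ j\eta_j^\beta=\Gamma\}.$$
As a function of real $j>c-\rho$, the quantity $j\eta_j^\beta$ decreases up to $j_0=(c-\rho)/(1-\beta)$ and increases afterwards. Hence
$$\mathbb J^*\subset\{\min(c,\lfloor j_0\rfloor),\ \min(c,\lceil j_0\rceil)\}.$$

### 3.1 The saddle point

Fix an integer $p>1/(1-\beta)$, so that $xq(x)^p\to0$. Let $\Lambda(\theta)=\sum_{l=1}^p\chi_l\theta^l/l!$, where $\chi_l$ is the $l$th cumulant of $\sigma$. Define the analytic function $\phi$ near zero by
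$$\kappa(-\phi(\theta))+\Lambda(\theta)=0,\qquad\phi(0)=0 .$$
Then $\phi'(0)=\rho$ and $s^2:=\phi''(0)=\chi_2+\rho^2\kappa''(0)>0$.

**Lemma 3.1.1.** *For $j\in\mathbb J$ and large $x$, the equations*
$$\phi(\theta)-(c-j)\theta=jq(z),\qquad (z-x)\phi'(\theta)=(c-j)z \tag{3.1}$$
*have a unique solution $(z_j,\theta_j)$ with $z_j\in[x/2,2\eta_jx]$ and $\theta_j$ near zero. It satisfies $z_j=\eta_jx+O(xq(x))$ and $\theta_j\sim jq(z_j)/\mu_j$. Moreover, the quantity*
$$I_j(x):=jQ(z_j)-jq(z_j)(z_j-x)+(c-j)\theta_jx \tag{3.2}$$
*has the expansion*
$$I_j(x)=jQ(\eta_jx)-\frac{s^2j^2(c-j)}{2\mu_j^3}\,xq(\eta_jx)^2+O(xq(x)^3). \tag{3.3}$$
*For $j=c$ we have exactly $I_c(x)=cQ(x)$.*

*Proof.* Let $\Theta$ be the local inverse of $\theta\mapsto\phi(\theta)-(c-j)\theta$. Then
$$\Theta(w)=w/\mu_j-s^2w^2/(2\mu_j^3)+O(w^3).$$
The equations (3.1) say that $\theta=\Theta(jq(z))$ and $z=x+(c-j)x\Theta'(jq(z))$. On $[x/2,2\eta_jx]$ the last right side equals $\eta_jx+O(xq(x))$, and its derivative in $z$ is $O(q(x))$. It is therefore a contraction of that interval.

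To obtain (3.3), insert the expansion of $\Theta$ into (3.2). Then use $(c-j)x/\mu_j=\eta_jx-x$ and
$$Q(z_j)-q(z_j)(z_j-\eta_jx)=Q(\eta_jx)+O(xq(x)^3).$$
For $j=c$, the second equation in (3.1) gives $z_c=x$. ∎

Define
$$\Pi(x)=\sum_{j\in\mathbb J^*}K_j\,q(\eta_jx)^{-j}e^{-I_j(x)} . \tag{3.4}$$
By (3.3), $\Pi(x)=e^{-(\Gamma+o(1))Q(x)}$. We call an event *negligible* if its probability is $o(\Pi(x))$.

### 3.2 Localization

Let $N=\lceil Kx\rceil$. By Lemma 2.2.1 we can fix $K\ge\max_j\eta_j$ so that $\Omega_N^c$ is negligible. We use the scales
$$h=q(x)^{-1/2},\qquad H=q(x)^{-2/3},\qquad L=\frac{\log^2x}{q(x)},\qquad \ell=\lceil3L\rceil,\qquad L_1=L+\sqrt x\log x .$$

Let $\varepsilon>0$ be so small that $4\theta_j\le Q(\varepsilon x)/(2\varepsilon x)$ for all $j$ and all large $x$. Taylor's formula, (A.2) and $xq(x)^p\to0$ give
$$\mathsf E[e^{\vartheta\sigma};\sigma\le y]=e^{\Lambda(\vartheta)+o(1/x)},\qquad \mathsf E[\sigma e^{\vartheta\sigma};\sigma\le y]=\Lambda'(\vartheta)e^{\Lambda(\vartheta)}+o(1/x), \tag{3.5}$$
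uniformly in $0\le\vartheta\le4\theta_j$ and $h\le y\le\varepsilon x$.

The first lemma locates a large delay on the scale $x$.

**Lemma 3.2.1.** *Fix $\varepsilon\in(0,1/2)$. Outside a negligible event, $W_0>x$ implies the following for some $j\in\mathbb J^*$. The set $D_{\varepsilon x}$ has exactly $j$ elements, and $z$ and all $\sigma_i$, $i\in D_{\varepsilon x}$, lie within $\varepsilon x$ of $\eta_jx$.*

*Proof.* See Appendix B.3. ∎

The second lemma rests on a Chernoff bound that exceeds $\Pi(x)$ by at most a power of $x$. Such a bound allows us to discard every irregularity that costs more than any power of $x$.

**Lemma 3.2.2.** *Outside a negligible event, $W_0>x$ implies the following for some $j\in\mathbb J^*$.*

*(a) The set $D=D_h$ has exactly $j$ elements. They lie strictly between $-\nu-\ell$ and $-\nu+\ell$, and their service times are at least $x/2$.*

*(b) The interval $[-\nu-\ell,-\nu+\ell]$ is regular, and $|\mathbf W_{\min D}|\le h$.*

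*(c) $|z-z_j|\le L_1$ and $\sum_{-\nu\le i<0,\ i\notin D}\sigma_i-(c-j)z\le L$.*

*Proof.* See Appendix B.4. ∎

### 3.3 Tail asymptotics

**Theorem 3.3.1.** *Under Assumptions 1 and 2 (I),*
$$\mathsf P(W_0>x)\sim\sum_{j\in\mathbb J^*}K_j\,q(\eta_jx)^{-j}e^{-I_j(x)},$$
*where $K_j$ and $I_j$ are given by (2.5) and (3.2). In particular, if $\beta<1/2$ or $\mathbb J^*=\{c\}$, then*
$$\mathsf P(W_0>x)\sim\sum_{j\in\mathbb J^*}K_j\,\rho^j\,\overline B_{\rm e}(\eta_jx)^j .$$

*Proof.* The second formula follows from the first by Lemma 3.1.1 and (A.1). We prove the first in four steps, using the notation of Subsection 2.3.

*Step 1: reduction to explicit events.* Let $j\in\mathbb J^*$, $1\le g_i\le2\ell$, and $n':=n-n_j-1\in[0,2N]$. Put $Y^\pm=Y\pm C_0H$. For a large constant $C_1$, let $A^\pm$ be the event
$$\sigma_i\le h\ \ (n_j<i<n),\qquad X\le Y^\pm\le C_1L,\qquad |Z-z_j|\le C_1L_1 .$$

Consider the situation of Lemma 3.2.2, and shift the indices so that $\min D$ becomes $0$. Apply Lemma 2.3.1 (iii), taking for $m$ the larger of $n_j+1$ and the shifted index of $-\nu$. This gives $X\le Y^+$. By (a) and (b), the variables $Z$ and $Y$ differ by $O(L)$ from $z$ and from the expression in (c), respectively. Hence $A^+$ occurs. By stationarity,
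$$\mathsf P(W_0>x)\le\sum_{j\in\mathbb J^*}\sum_g\sum_{n'}\mathsf P(A^+)+o(\Pi(x)). \tag{3.6}$$

For the lower bound, let $A_0$ be the event that $|\mathbf W_0|\le h$, that $\sigma_i\le h$ for $i\in[0,n_j]\setminus D$, and that $[0,n_j+1]$ is regular. By (2.2), $\mathsf P(A_0)\to1$ uniformly in $g$. Given the phase at arrival $n_j+1$, the events $A_0$ and $A^-$ are independent.

On $A^-$ the long service times are at least $x/2$. So $A_0\cap A^-$ implies $W_n>x$, by Lemma 2.3.1 (ii) with $m=n_j+1$.

Shift each event $A_0\cap A^-$ so that customer $n$ becomes customer $0$. The shifted events are disjoint. Indeed, the position of the first long customer determines $j$, $g$ and $n'$. If two different positions occurred together, the later one would be a long customer of the earlier configuration. It would then find a workload larger than $h$, which is excluded. Thus
$$\mathsf P(W_0>x)\ge\sum_{j\in\mathbb J^*}\sum_g\sum_{n'}\mathsf P(A_0\cap A^-). \tag{3.7}$$

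It remains to evaluate $\sum_{n'}\mathsf P(A^\pm)$, uniformly in $g$ and in the phase at arrival $n_j+1$. Fix $j$ and write $q=q(z_j)$, $\theta=\theta_j$ and $\phi=\phi(\theta_j)$.

*Step 2: the long service times.* Since $qL_1^2/x\to0$, we have
$$\mathsf P(\sigma\ge y)\sim e^{-Q(z_j)-q(y-z_j)}\quad\text{uniformly in }|y-z_j|\le CL_1 .$$
Condition on the arrivals and the other service times, and suppose that the remaining conditions of $A^\pm$ hold. In each variable $\sigma_{n_i}$, a section of $\{X\le Y^\pm\}$ is empty or is a half-line whose endpoint lies in this range. We may therefore replace the laws of the $\sigma_{n_i}$, one at a time, by the measure $qe^{-Q(z_j)-q(y-z_j)}dy$. The conditional probability of $\{X\le Y^\pm\}$ is thus
$$(1+o(1))\exp\Big\{-jQ(z_j)-q\sum_{i=1}^j(Z-u_i-z_j)\Big\}\,G(qY^\pm).$$

By (3.1), $\phi=(c-j)\theta+jq$. Using this, (3.2) and the definitions of $Z$ and $Y$, we can rewrite the exponent as
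$$-I_j(x)+(\theta S-\phi T)-\theta Y-q\sum_{i=1}^{j-1}\tilde\lambda_ig_i,$$
where
$$\tilde\lambda_i=j-(j-i)r_i-\frac\theta q(c-j)(r_i-1).$$
Since $\theta/q\to j/\mu_j$, (2.4) gives $\tilde\lambda_i\to\lambda_{i,j}$.

*Step 3: change of measure.* Define a law $\widetilde{\mathsf P}$ for the inputs after customer $n_j$. The service times are i.i.d. with law proportional to $e^{\theta y}1(y\le h)B(dy)$. The arrival kernel from phase $i$ to phase $k$ is multiplied by $e^{-\phi\tau-\kappa(-\phi)}v_k(-\phi)/v_i(-\phi)$.

By (3.5) and the definition of $\phi$, the likelihood ratio for $n'\le2N$ steps is $(1+o(1))e^{\theta S-\phi T}$ on the event that these service times are at most $h$. Also $\theta H\to0$. With $f(y)=e^{-\theta y/q}G(y)$ we obtain
$$\mathsf P(A^\pm)=(1+o(1))\,e^{-I_j(x)-q\sum_i\tilde\lambda_ig_i}\ \widetilde{\mathsf E}\big[f(qY^\pm);\ Y^\pm\le C_1L,\ |Z-z_j|\le C_1L_1\big]. \tag{3.8}$$
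The bound (2.2) holds under $\widetilde{\mathsf P}$ with the same proof. The drifts are now $\kappa'(-\phi)$ for $T$ and $\Lambda'(\theta)+o(1/x)$ for $S$.

*Step 4: summation.* As a function of $n'$, the process $Y^\pm$ starts at or below $C_0H$. Its upward steps are at most $h$, and its drift under $\widetilde{\mathsf P}$ tends to $\mu_j$. Let $\nu'$ be the first $n'$ with $Y^\pm\ge0$. Terms with $n'<\nu'$ vanish, and $qY^\pm_{\nu'}\to0$ uniformly.

We have $f(y)\le Ce^{-ay}$. By the strong Markov property and (2.2),
$$\widetilde{\mathsf E}f(qY^\pm_{\nu'+k})\le Ce^{-aqk}.$$
Moreover, $qY^\pm_{\nu'+k}\to\mu_jt$ in probability when $qk\to t>0$.

For such $k$, the restrictions in (3.8) and the restriction $\nu'+k\le2N$ hold with probability tending to one. To see this, note that $\nu'/x\to\eta_j-1<K$ in probability, and that $\phi'(\theta)=\Lambda'(\theta)/\kappa'(-\phi)$. By (2.2), with probability tending to one,
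$$S=\phi'(\theta)T+O(\sqrt x\log x)\quad\text{for all }n'\le2N .$$
If in addition $0\le Y^\pm\le L$, then $(\phi'(\theta)-c+j)T=(c-j)x+O(L_1)$. By (3.1) this gives $Z=z_j+O(L_1)$, with a constant that does not depend on $C_1$.

Dominated convergence and (2.6) now show that the sum over $n'$ of the expectations in (3.8) is
$$(1+o(1))\,q^{-1}\,j^{\,j-1}/(c-\rho)^j .$$
Since $q\ell\to\infty$, the sum over $g$ contributes the factor $(1+o(1))\prod_i(q\lambda_{i,j})^{-1}$. Finally $q\sim q(\eta_jx)$. Hence the right sides of (3.6) and (3.7) are both asymptotic to $\Pi(x)$. ∎

## 4 Case of Lognormal-Type Service Times

In this section Assumption 2 (II) holds and $j=\lfloor c-\rho\rfloor+1$. Then $j-1\le c-\rho$, so that $\mu_j\le1$, $u_i=n_i$ and $\lambda_{i,j}=i$. We now put
$$\Pi(x)=K_j\,q(\eta_jx)^{-j}e^{-jQ(\eta_jx)}=e^{-(j+o(1))Q(x)},$$
and use the word negligible accordingly.

### 4.1 Localization

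Fix $\delta\in(0,1/10)$ with $(2-4\delta)^\gamma>2$. Let
$$h=x^\delta,\qquad H=x^{1/2+2\delta},\qquad N=\lceil x^K\rceil,$$
where $K$ is so large that $\Omega_N^c$ is negligible.

**Lemma 4.1.1.** *Outside a negligible event, $W_0>x$ implies the following. The set $D=D_h$ has exactly $j$ elements, $|\mathbf W_{\min D}|\le h$, and the interval from $\min(\min D,-\nu)$ to $0$ is regular.*

*Proof.* See Appendix B.5. ∎

### 4.2 Tail asymptotics

**Theorem 4.2.1.** *Under Assumptions 1 and 2 (II), with $j=\lfloor c-\rho\rfloor+1$,*
$$\mathsf P(W_0>x)\sim\frac1{j!}\Big(\frac{j\rho}{c-\rho}\Big)^j\,\overline B_{\rm e}(\eta_jx)^j .$$

*Proof.* By (2.5) and (A.1), the right side is asymptotic to $\Pi(x)$. Write $y=\eta_jx$, $q=q(y)$ and $\mu=\mu_j$. Note that $qH\to0$. For $0=n_1<\dots<n_j<n$ put
$$Y_0=\mu(x+n-n_j)-\rho x,\qquad X_0=\sum_{i=1}^j(x+n-n_i-\sigma_{n_i})^+ .$$

*Upper bound.* In the situation of Lemma 4.1.1, shift $\min D$ to $0$. Let $n$ and $k$ be the new indices of customers $0$ and $-\nu$.

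The recursion (1.1) is monotone in the service times. We may therefore enlarge the long ones and apply Lemma 2.3.1 (i), which shows that customer $n_i$ starts no later than $n_i+O(H)$. It starts no earlier than its arrival time, which is $n_i+O(H)$.

Let $b(t)$ be the number of $i$ with $n_i\le t<n_i+\sigma_{n_i}$, and put
$$\Psi(t)=\int_t^{x+n}\big(b(u)-(c-\rho)\big)\,du .$$
Inequality (2.3) and regularity give $\Psi(k)\ge\rho x-O(H)>0$. So $b=j$ at some time after $k$, and hence $b=j$ on $[n_j,\max(n_j,k)]$. Before time $n_j$ we have $b\le j-1\le c-\rho$. It follows that $\Psi(n_j)\ge\Psi(k)$.

Since $\Psi(n_j)=Y_0+\rho x-X_0$, we conclude that
$$\mathsf P(W_0>x)\le\sum_g\sum_{n>n_j}\mathsf P(X_0\le Y_0+CH)+o(\Pi(x)). \tag{4.1}$$

*Evaluation.* We have $x+n-n_j=y+Y_0/\mu$, and $Y_0$ increases by $\mu$ when $n$ increases by one. Suppose that $qg_i\to t_i$ and $qY_0\to t>0$. As in Step 2 of the preceding proof,
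$$e^{jQ(y)}\,\mathsf P(X_0\le Y_0\pm CH)\to\exp\Big\{-\frac{jt}\mu-\sum_{i<j}it_i\Big\}G(t). \tag{4.2}$$

Put $Y_0^+=Y_0+CH$. The event $\{X_0\le Y_0^+\}$ is empty unless $Y_0^+\ge0$. As $\mu\le1$, it forces $\sigma_{n_i}\ge y-O(H)$ for every $i$. It also forces
$$\sum_i(\sigma_{n_i}-y)\ge(j/\mu-1)Y_0+n_j-O(H).$$
By (A.1), its probability is therefore at most
$$Ce^{-jQ(y)}\big(1+q(Y_0^++n_j)\big)^{-j-1}.$$
Dominated convergence, (4.2) and (2.6) show that the sum in (4.1) is asymptotic to $\Pi(x)$.

*Lower bound.* Fix $M$, and keep only the terms with $qg_i\le M$ and $0<qY_0\le M$. With probability tending to one, $|\mathbf W_0|\le h$, the interval $[0,n]$ is regular, and all service times in $[0,n-1]\setminus D$ are at most $h$. This event is independent of the long service times. On it, $X=X_0+O(H)$ and $Y=Y_0+O(H)$.

Thus $X_0\le Y_0-CH$ implies $W_n>x$, by Lemma 2.3.1 (ii) with $m=n_j+1$. The shifted events are disjoint, as in (3.7). Sum them using (4.2), and then let $M\to\infty$. ∎

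## 5 Discussion on Assumptions

Table 1 shows how the answer depends on the tail. Neither theorem excludes integer loads. With $c-\rho$ servers blocked, the remaining system is only critical, and for the present tails that scenario is negligible.

**Table 1.** The three regimes.

| Service times | Number of long services | Correction to $jQ(\eta_jx)$ |
|---|---|---|
| Lognormal type | $\lfloor c-\rho\rfloor+1$ | none |
| Weibull type, $\beta<1/2$ | $j\in\mathbb J^*$ | none |
| Weibull type, $\beta\ge1/2$ | $j\in\mathbb J^*$ | of order $xq(x)^2$, unless $j=c$ |

**Corollary 5.1.** *Let $\rho$ be non-integer.*

*(i) Under Assumption 2 (II), Whitt's formula (1.2) holds.*

*(ii) Let $\overline B(x)=e^{-(x/b)^\beta}$ with $0<\beta<1$. Then (1.2) holds if and only if either $\rho<1$, or $\beta\le1/2$ and $\mathbb J^*=\{c-\lfloor\rho\rfloor\}$.*

*Proof.* Part (i) is Theorem 4.2.1, since $\lfloor c-\rho\rfloor+1=c-\lfloor\rho\rfloor=\min\mathbb J$.

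For (ii), the right side of (1.2) is asymptotic to $A'x^{(c-\lfloor\rho\rfloor)(1-\beta)}e^{-A''x^\beta}$, where $A',A''>0$ can be arbitrary. If $\beta\le1/2$, the $j$th term of (3.4) is asymptotic to a constant times $x^{j(1-\beta)}e^{-\Gamma Q(x)}$. So (1.2) holds exactly when $\max\mathbb J^*=\min\mathbb J$.

If $\beta>1/2$ and $\mathbb J^*$ contains some $j<c$, then $\log\Pi(x)+\Gamma Q(x)$ is of exact order $x^{2\beta-1}$, and (1.2) fails. If $\mathbb J^*=\{c\}$, the powers of $x$ agree exactly when $\rho<1$. Finally, $\rho<1$ implies $\mathbb J=\{c\}$. ∎

The theorems also give the queue length. Let $\mathcal N$ be the number of waiting customers found by an arrival.

**Corollary 5.2.** *Under Assumption 2 (II), or 2 (I) with $\beta<1/2$, we have $\mathsf P(\mathcal N\ge k)\sim\Pi(k)$ as $k\to\infty$. For renewal arrivals and every $\beta\in(0,1)$, we have $\mathsf P(\mathcal N\ge k)\sim\mathsf E[\Pi(T_k);T_k\ge k/2]$.*

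*Proof.* We have $\mathsf P(\mathcal N\ge k)=\mathsf P(W_0>T_k)$, and $W_0$ and $T_k$ are independent given the phase at arrival $0$. The probability that $T_k<k/2$ is exponentially small. This proves the second claim.

For the first, choose $\delta>0$ so that $u=k^{1/2+\delta}$ satisfies $uq(k)\to0$. Then $\Pi(k\pm u)\sim\Pi(k)$, and $|T_k-k|\le u$ with probability tending to one. For $u\le l\le k/2$ we have $\Pi(k-l)\le Ce^{Cq(k)l}\Pi(k)$, whereas (2.2) bounds the conditional probability of $\{T_k<k-l\}$ by $Ce^{-al^2/k}$. Since $kq(k)=o(u)$, these values of $l$ contribute $o(\Pi(k))$ in total. ∎

The results do not cover every subexponential law. We have not treated regularly varying tails, nearly exponential tails with $\beta=1$, or hazard functions $Q$ without the smoothness in Assumption 2. Heavy-tailed interarrival times and unbounded batches are also outside Assumption 1.

## Appendix A. Weibull- and Lognormal-Type Distributions

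Set $\beta=0$ in case (II). By Karamata's theorem, $Q$ is regularly varying with index $\beta$ and $xq(x)/Q(x)\to\beta$. Hence $Q(x)/x$ eventually decreases to zero. Also $Q(x)/\log x\to\infty$ and $xq(x)\to\infty$. In case (II), $Q(x^t)\sim t^\gamma Q(x)$ for every $t>0$.

We have $(1/q)'=O(1/(xq))\to0$. Consequently, for each fixed $r>0$, all large $y$ and all $u\ge0$,
$$\overline B_{\rm e}(x)\sim\frac{\overline B(x)}{\rho q(x)},\qquad Q\Big(y+\frac u{q(y)}\Big)-Q(y)\ge r\log\Big(1+\frac ur\Big). \tag{A.1}$$

Next, $\mathsf Ee^{tQ(\sigma)}<\infty$ for every $t<1$. Let $y$ be large and $0\le\vartheta\le Q(y)/(2y)$. Then $e^{\vartheta u}\le Ce^{Q(u)/2}$ for $0\le u\le y$. For each fixed $r$ this gives
$$\mathsf E[\sigma^re^{\vartheta\sigma};\sigma\le y]\le C,\qquad \mathsf E[e^{\vartheta\sigma};h<\sigma\le y]\le Ce^{-Q(h)/4}. \tag{A.2}$$
Chernoff's inequality with $\vartheta=Q(y)/(2y)$ now yields
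$$\mathsf P\Big(\sum_{i=1}^n\sigma_i1(\sigma_i\le y)>\rho n+u\Big)\le\exp\Big\{-\frac{uQ(y)}{2y}+Cn\frac{Q(y)^2}{y^2}\Big\}. \tag{A.3}$$

## Appendix B. Proofs

### B.1 Proof of Lemma 2.2.1

Let $R_n$ be the largest residual service time at time $T_n$ among the earlier customers who have started by then. The starting time $t_i=T_i+W_i$ is independent of $\sigma_i$. At most $c$ customers with $\sigma_i>1$ start in an interval $(-l-1,-l]$. Therefore
$$\overline B(1)\sum_i\mathsf P(t_i\in(-l-1,-l])\le c .$$
It follows that, for large $y$,
$$\mathsf P(R_0>y)\le C\sum_{l\ge0}\overline B(y+l)\le e^{-Q(y)/2}.$$

If $W_{i+1}>0$, then $|\mathbf W_{i+1}|=|\mathbf W_i|+\sigma_i-c\tau_i$. On $\{\nu=\infty\}$ this would give $|\mathbf W_{-n}|\to\infty$, contrary to stationarity. So $\nu$ is finite. On $\{\nu=n\}$ we have $|\mathbf W_{-n}|\le cR_{-n}$, and thus
$$|\mathbf W_0|\le cR_{-n}+\sum_{i=1}^n\sigma_{-i}-c|T_{-n}| .$$

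Let $t\ge0$ and $u=((c-\rho)n+t)/4$. The event $\{\nu=n,|\mathbf W_0|\ge t\}$ requires one of
$$cR_{-n}\ge u,\qquad \sum_{i=1}^n\sigma_{-i}>\rho n+u,\qquad c|T_{-n}|<cn-u .$$
The second event has probability at most $n\overline B(u)$ plus the bound (A.3) with $y=u$. The third is exponentially unlikely by (2.1). Hence, for large $n+t$,
$$\mathsf P(\nu=n,|\mathbf W_0|\ge t)\le e^{-aQ(n+t)} .$$
Summing over $n$ gives the bound for $|\mathbf W_0|$. Taking $t=0$ and summing over $n>N$ gives the bound for $\mathsf P(\nu>N)$.

Finally, let $m>2N$. If customer $-m$ is present at time $T_{-N}$, then $W_{-m}+\sigma_{-m}>m/4$ or $T_{-N}-T_{-m}<m/4$. This has probability at most $e^{-aQ(m)}$. Summing over $m$ completes the proof. ∎

### B.2 Proof of Lemma 2.3.1

Call a server *free* until it receives a long customer. Up to arrival $m$, the free workloads are $O(m+H)$. For large $C_0$ they are smaller than the other workloads. So, as long as a free server exists, every customer before $m$ goes to a free server. The free workloads differ from one another by at most $h$, because each short service is added to the smallest of them.

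(i) Between the long customers $n_i$ and $n_{i+1}$ there are $c-i$ free servers. Let $V_k$ be their total workload at arrival $k$. Then
$$V_{k+1}\ge V_k+\sigma_k-(c-i)\tau_k .$$
Equality holds unless $W_{k+1}=0$, and in that case $V_{k+1}\le ch$.

If $\rho\le c-i$, induction on $i$ and regularity show that $V_k=O(H)$ on this stretch. If $\rho>c-i$, they show that
$$V_k=V_{n_i+1}+(\rho-c+i)(k-n_i)+O(H).$$
Since $W_k=V_k/(c-i)+O(h)$, both cases give
$$W_{n_{i+1}}=W_{n_i}+(r_i-1)g_i+O(H).$$
As $T_{n_i}=n_i+O(H)$, this proves (i).

Let $F_l(k)$ be $T_k$ plus the workload of server $l$ at arrival $k$. By the above, at $k=n_j+1$ these times are $u_i+\sigma_{n_i}+O(H)$ for the $j$ blocked servers and $u_j+O(H)$ for the others. Put $t^*=T_n+x=Z+O(H)$. Since $u_j\le x$,
$$\sum_l\min(F_l(n_j+1),t^*)+S-ct^*=Y-X+O(H). \tag{B.1}$$

(ii) Suppose that $W_n\le x$. Then every customer $k$ with $n_j<k<n$ starts by time $t^*$ and leaves by time $t^*+h$. It therefore increases $\sum_l\min(F_l,t^*+h)$ by at least $\sigma_k$. This sum never exceeds $c(t^*+h)$. So the left side of (B.1) is at most $ch$, and $Y-X<C_0H$ if $C_0$ is large.

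(iii) Let $k$ be the last index in $[n_j+1,m]$ with $W_k=0$. If there is none, put $k=n_j+1$. No server is idle during $[T_k,t^*]$, and therefore
$$ct^*\le\sum_l\min(F_l(k),t^*)+\sum_{k\le i<n}\sigma_i . \tag{B.2}$$
If $k=n_j+1$, the claim follows from (B.1).

Otherwise $W_k=0$, which forces $j<c$. The times $F_l$ of the blocked servers have not changed, and those of the free servers are at most $T_k+h$. Since $c-j<\rho$ and $n_j\le u_j$, regularity gives
$$(c-j)(T_k+h)\le(c-j)u_j+\sum_{n_j<i<k}\sigma_i+O(H).$$
Inserting this into (B.2) again gives $Y-X\ge-O(H)$. ∎

### B.3 Proof of Lemma 3.2.1

We first solve a deterministic problem. Let $t\ge1$ and $b_1\ge b_2\ge\dots\ge0$ satisfy
$$\sum_i\min(b_i,t)\ge(c-\rho)t+\rho . \tag{B.3}$$
We claim that $\sum_ib_i^\beta\ge\Gamma$, with equality only if $t=b_1=\dots=b_j=\eta_j$ and $b_{j+1}=0$ for some $j\in\mathbb J^*$.

Write the right side of (B.3) as $mt+r$, where $m$ is an integer and $0\le r<t$. By strict concavity, $\sum_ib_i^\beta\ge mt^\beta+r^\beta$, with equality only for $b=(t,\dots,t,r,0,\dots)$.

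The remainder $r$ vanishes exactly at the points $t=\eta_j$, $j\in\mathbb J$, of which the smallest is $\eta_c=1$. The function $t\mapsto mt^\beta+r^\beta$ is continuous. It is strictly concave between consecutive points $\eta_j$, and strictly increasing beyond the largest one. This proves the claim.

Now let $0<\delta_1<\delta<\varepsilon$ and $y=\delta_1x$. With $u=\delta x$ and $n\le N$, the exponent in (A.3) is
$$-\big(\delta\delta_1^{\beta-1}/2+o(1)\big)Q(x).$$
Choose $\delta_1$ so that $\delta\delta_1^{\beta-1}/2>\Gamma+1$. Then (2.3), (A.3) and (2.1) show that, outside a negligible event, $W_0>x$ implies $z\le(K+2)x$ and
$$\sum_{i\in D_y}\min(\sigma_i,z)\ge(c-\rho)z+\rho x-(\rho+c+1)\delta x .$$

For every $\omega<1$ we have $\mathsf E\exp\{\omega Q(\sigma)1(\sigma>y)\}=1+o(1/x)$. Chernoff's inequality, with $\omega$ close to one, shows that the event $\sum_{i\in D_y}Q(\sigma_i)>(\Gamma+\delta)Q(x)$ is negligible. On its complement, regular variation gives
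$$\sum_{i\in D_y}(\sigma_i/x)^\beta\le\Gamma+2\delta .$$

Let $b$ be the decreasing rearrangement of $(\sigma_i/x)_{i\in D_y}$, and let $t=z/x$. Then $b_i\le((\Gamma+2)/i)^{1/\beta}$, which is summable. So these pairs $(t,b)$ lie in a compact subset of $\mathbb R\times\ell^1$. As $\delta\to0$, every limit point satisfies (B.3) and $\sum_ib_i^\beta\le\Gamma$. It is thus one of the minimizers found above. For small $\delta$, the pair $(t,b)$ is therefore within $\varepsilon$ of a minimizer, which is the assertion. ∎

### B.4 Proof of Lemma 3.2.2

We work on $\Omega_N\cap\{W_0>x\}$, in the situation of Lemma 3.2.1, with a small $\varepsilon$ to be chosen below. Fix $j\in\mathbb J^*$, the value $n\le N$ of $\nu$, and the set $D=D_{\varepsilon x}$. Write $q=q(z_j)$, $\theta=\theta_j$ and $z=x-T_{-n}$. Put
$$U=ch+\sum_{\substack{-n\le i<0\\ i\notin D}}\sigma_i+\sum_{\substack{-2N\le i<-n\\ i\notin D}}\sigma_i1(\sigma_i>h),\qquad V=U-(c-j)z .$$
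The argument for (2.3) gives $cz\le\sum_{i\in D}\alpha_i+U$. Hence
$$V\ge\sum_{i\in D}(z-\alpha_i)\ge\sum_{i\in D}(z-\sigma_i)^+ . \tag{B.4}$$

For $0\le\vartheta\le2\theta$ define
$$M=e^{\vartheta U-\phi(\vartheta)|T_{-n}|}\ 1\big(\sigma_i\le\varepsilon x\text{ for all }i\in[-2N,-1]\setminus D\big).$$
This variable is independent of $(\sigma_i)_{i\in D}$. By (2.1), (3.5), (A.2) and the definition of $\phi$, we have $\mathsf EM\le C$.

*The basic bound.* Split the event under consideration into cells, by fixing also $\zeta=\lfloor z\rfloor$, $k=\lfloor V\rfloor$ and $y_i=\lfloor\sigma_i\rfloor$ for $i\in D$. Let $E$ be any event that does not involve $(\sigma_i)_{i\in D}$. Markov's inequality gives
$$\mathsf P(\text{cell}\cap E)\le C\,\mathsf E[M;E]\exp\Big\{-\sum_{i\in D}Q(y_i)-\vartheta k-\vartheta(c-j)\zeta+\phi(\vartheta)(\zeta-x)\Big\}.$$
In a nonempty cell, $\zeta$ and the $y_i$ are within $2\varepsilon x$ of $z_j$. By (B.4), $k\ge0$ and $\sum_i(\zeta-y_i)^+\le k+C$. Therefore
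$$\sum_iQ(y_i)\ge jQ(\zeta)-(1+C\varepsilon)qk+\frac q2\sum_i(y_i-\zeta)^+-1 .$$

Put $\Delta=\zeta-z_j$ and $\omega(\Delta)=\min(q|\Delta|,\Delta^2/x)$. For a small constant $\delta>0$, choose
$$\vartheta=\theta-\xi,\qquad \xi=\delta\,\mathrm{sgn}(\Delta)\min(q,|\Delta|/x).$$
Taylor's formula, (3.1) and (3.2) give
$$jQ(\zeta)+\vartheta(c-j)\zeta-\phi(\vartheta)(\zeta-x)\ge I_j(x)+(\phi'(\theta)-c+j)\xi\Delta-Cx\xi^2-Cq\Delta^2/x .$$
Here $\phi'(\theta)-c+j\to\mu_j$, and for large $x$,
$$\xi\Delta=\delta\,\omega(\Delta),\qquad x\xi^2\le\delta^2\omega(\Delta),\qquad q\Delta^2/x\le2\varepsilon\,\omega(\Delta).$$
Also $\theta/q\to j/\mu_j>1$. Choosing first $\delta$ and then $\varepsilon$ small, we obtain
$$\mathsf P(\text{cell}\cap E)\le C\,\mathsf E[M;E]\,e^{-I_j(x)}\exp\Big\{-a\Big(qk+q\sum_i(y_i-\zeta)^++\omega(\Delta)\Big)\Big\}. \tag{B.5}$$

For each $k$ there are at most $x^C$ cells, counting the choices of $n$ and $D$. Moreover $e^{-I_j(x)}\le\Pi(x)$ for large $x$. Both $qL$ and $\omega(L_1)$ are at least $a\log^2x$. Taking the whole space for $E$, we may therefore assume that
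$$V\le L,\qquad \sigma_i\le z+L\ \ (i\in D),\qquad |z-z_j|\le L_1 . \tag{B.6}$$
This proves (c), once we know that $D=D_h$. By (B.5), we may also discard any event $E$ as above for which $\mathsf E[M;E]$ decays faster than every power of $x$, uniformly in $n$, $D$ and $\vartheta$.

*Services of intermediate length.* Let $E_1$ be the event that $\sigma_i>h$ for some $i\in[-2N,-1]\setminus D$. By (A.2),
$$\mathsf E[M;E_1]\le CNe^{-Q(h)/4}.$$
So we discard $E_1$, and then $D=D_h$.

*Irregular windows.* Let $E_2$ be the event that at least one of the following holds:

- the interval $[-n-\ell,-n+\ell]$ is not regular;
- $\min D\le-n+\ell$ and $|\mathbf W_{\min D}|>h$.

By (2.2) and Lemma 2.2.1, $\mathsf P(E_2)\le e^{-x^a}$. The event $E_2$ depends only on inputs with index below $-n+\ell$, and it does not involve $(\sigma_i)_{i\in D}$.

Outside $E_1$ we have $M=e^{\vartheta ch}M_1M_2$. Here $M_1$ and $M_2$ are the products of the factors $\exp\{\vartheta\check\sigma_i1(i\notin D)-\phi(\vartheta)\tau_i\}$ over the indices $i\in[-n,-1]$ with $i<-n+\ell$ and with $i\ge-n+\ell$, respectively. By (2.1) and (3.5), the conditional mean of $M_2$ given the earlier inputs is at most $C$, and
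$$\mathsf EM_1^2\le Ce^{C\ell q^2}\le C .$$
The Cauchy–Schwarz inequality gives $\mathsf E[M;E_2\setminus E_1]\le C\,\mathsf P(E_2)^{1/2}$. So we discard $E_2$ as well.

*Position of the long customers.* By (B.4) and (B.6), each $i\in D$ has $\alpha_i\ge z-L$ and $\sigma_i\le z+L$. Its service therefore starts in $[T_{-n}-2L,\,T_{-n}+L]$. Regularity gives $T_{-n+\ell}>T_{-n}+L$, and hence $\max D<-n+\ell$.

Since $E_2$ does not occur, $|\mathbf W_{\min D}|\le h$. Thus
$$T_{\min D}\ge T_{-n}-2L-h>T_{-n-\ell},$$
so that $\min D>-n-\ell$. This proves (a) and (b). ∎

### B.5 Proof of Lemma 4.1.1

By (2.2), outside a negligible event, all $-2N\le k<m\le0$ satisfy
$$|T_m-T_k-(m-k)|+\Big|\sum_{k\le i<m}\check\sigma_i-\rho(m-k)\Big|\le x^\delta\sqrt{m-k}+x^{2\delta}. \tag{B.7}$$

Fix $t_1,\dots,t_r>0$. The probability that $r$ distinct customers in $[-2N,-1]$ have service times above $ax^{t_1},\dots,ax^{t_r}$ is at most
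$$\exp\Big\{-\Big(\sum_it_i^\gamma+o(1)\Big)Q(x)\Big\}. \tag{B.8}$$
Such an event is negligible if $\sum_it_i^\gamma>j$. In particular, we may assume that the size of $D_h$ is bounded by a constant.

On $\Omega_N\cap\{W_0>x\}$, (2.3) and (B.7) give
$$\sum_{i\in D_h}\alpha_i\ge(c-\rho)z+\rho x-O\big(x^\delta\sqrt z+x^{2\delta}\big),\qquad \alpha_i\le\min(\sigma_i,z). \tag{B.9}$$

Suppose that $z>x^{2-4\delta}$. The error term in (B.9) is then $o(z)$. So at least $\lceil c-\rho\rceil\ge j/2$ customers have $\sigma_i>az$. This is negligible by (B.8), because $(2-4\delta)^\gamma>2$.

Suppose now that $z\le x^{2-4\delta}$. The error term is then $o(x)$. Since $j-1\le c-\rho$, at least $j$ customers in $D_h$ have $\alpha_i>ax$. By (B.8), we may assume that $D_h$ has no further element, and that none of these service times exceeds $x^{1+\delta}$.

By independence and Lemma 2.2.1, the probability that the first of these customers finds a total workload above $h$ is at most
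$$(2N)^j\,e^{-aQ(h)}\,\overline B(ax)^j .$$
This is negligible.

Now (B.9) gives $z=O(x^{1+\delta})$. The first long customer waits at most $h$, and it is in service at some time after $T_{-\nu}$. Its arrival time is therefore at least $-O(x^{1+\delta})$. By (B.7), the interval in the statement has length $O(x^{1+\delta})$ and is regular. ∎

## Appendix C. Examples

### C.1 The M/GI/2 queue with Weibull service times

Let $\overline B(x)=e^{-(x/b)^\beta}$, and let the arrivals be Poisson. Then $s^2=\mathsf E\sigma^2$. If $\rho\le1$, then $\mathbb J=\{2\}$ and
$$\mathsf P(W_0>x)\sim\frac{2\rho^2}{(2-\rho)^2}\,\overline B_{\rm e}(x)^2 .$$
For $\rho<1$ this is the case treated in [7].

Now let $1<\rho<2$, so that $\eta_1=\rho/(\rho-1)$. If $\eta_1^\beta>2$, two long services dominate, although one would overload the system:
$$\mathsf P(W_0>x)\sim\frac{2\rho^2}{(2-\rho)^3}\,\overline B_{\rm e}(x)^2 .$$
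If $\eta_1^\beta<2$, one long service dominates. For $\beta<2/3$, (3.3) then gives
$$\mathsf P(W_0>x)\sim\frac\rho{2-\rho}\,\overline B_{\rm e}(\eta_1x)\exp\Big\{\frac{\mathsf E[\sigma^2]\,x\,q(\eta_1x)^2}{2(\rho-1)^3}\Big\}.$$

### C.2 A queue with many servers

Let $c=100$ and $\rho=90.5$. For lognormal service times, a large delay is caused by $10$ long services. For Weibull service times with $\beta=0.4$, we find $j_0=15.83\ldots$ and $\mathbb J^*=\{16\}$. In that case
$$\mathsf P(W_0>x)\sim K_{16}\,\rho^{16}\,\overline B_{\rm e}(\rho x/6.5)^{16}.$$

## References

[1] S. Asmussen, C. Klüppelberg and K. Sigman. Sampling at subexponential times, with queueing applications. *Stochastic Process. Appl.* 79 (1999), 265–286.

[2] S. Asmussen and J. R. Møller. Tail asymptotics for M/G/1 type queueing processes with subexponential increments. *Queueing Systems* 33 (1999), 153–176.

[3] M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart. Queue length asymptotics for the multiple-server queue with heavy-tailed Weibull service times. *Queueing Systems* 93 (2019), 195–226.

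[4] J. Blanchet and K. Murthy. Tail asymptotics for delay in a half-loaded GI/GI/2 queue with heavy-tailed job sizes. arXiv:1502.04431.

[5] S. Foss. Some open problems related to stability. Manuscript, 2009.

[6] S. Foss and D. Korshunov. Sampling at a random time with a heavy-tailed distribution. *Markov Process. Related Fields* 6 (2000), 543–568.

[7] S. Foss and D. Korshunov. Heavy tails in multi-server queue. *Queueing Systems* 52 (2006), 31–48.

[8] S. Foss and D. Korshunov. On large delays in multi-server queues with heavy tails. *Math. Oper. Res.* 37 (2012), 201–218.

[9] J. Kiefer and J. Wolfowitz. On the theory of queues with many servers. *Trans. Amer. Math. Soc.* 78 (1955), 1–18.

[10] T. Kimura, H. Masuyama and Y. Takahashi. Subexponential asymptotics of the stationary distributions of GI/G/1-type Markov chains. *Stochastic Models* 29 (2013). Revised version: arXiv:1410.5554.

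[11] R. M. Loynes. The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* 58 (1962), 497–520.

[12] H. Masuyama. A sufficient condition for the subexponential asymptotics of GI/G/1-type Markov chains with queueing applications. arXiv:1310.4590.

[13] A. V. Nagaev. Integral limit theorems taking large deviations into account when Cramér's condition does not hold. I. *Theory Probab. Appl.* 14 (1969), 51–64.

[14] A. G. Pakes. On the tails of waiting-time distributions. *J. Appl. Probab.* 12 (1975), 555–564.

[15] W. Whitt. The impact of a heavy-tailed service-time distribution upon the M/GI/s waiting-time distribution. *Queueing Systems* 36 (2000), 71–87.
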